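\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\bPsi}{\mathbf{\Psi}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}
\title{Exact moment conditions and two-sided estimates for Markov modulated generalized Ornstein-Uhlenbeck processes}
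\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $\kappa>0$ we characterize the Markov modulated generalized Ornstein-Uhlenbeck processes with finitely many regimes that have a stationary distribution with finite $\kappa$'th moment. The criterion holds in any dimension and needs no further assumption on the driving Markov additive process. We also determine, up to constant factors, all moments of moderate growth and, if the flow can expand, the tail of the stationary distribution.\\
The proofs compare an exponential integral with its largest single contribution, whose distribution we estimate from both sides.
\end{abstract}

\section{Introduction}\label{S1}

Let $((U,L),J)$ be a Markov additive process (MAP) whose modulator $J$ is an irreducible Markov chain on a finite set $S$, with stationary law $\pi$. The associated \emph{Markov modulated generalized Ornstein-Uhlenbeck (MMGOU) process} solves
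\begin{equation}\label{sde}
\rmd V_t=\rmd U_t\,V_{t-}+\rmd L_t,\qquad t\ge0,
\end{equation}
where $V_0$ and the MAP are conditionally independent given $J_0$. Behme and Sideris \cite{BS} introduced this process for real-valued $U$ and $L$ with $\Delta U>-1$. In that case the stochastic exponential of $U$ equals $\ee^{-\xi}$ for a MAP $(\xi,J)$, and a non-trivial stationary distribution is the law of an exponential functional $V_\infty$ of the time-reversed MAP. Here we let $L$ take values in $\RR^d$ and $U$ in $\RR^{d\times d}$, and we do not restrict the jumps.

The moments of $V_\infty$ were studied by Behme, Di Tella and Sideris \cite{BDS}. For $d=1$, $\Delta U>-1$ and $\kappa\ge1$ they give sufficient conditions for $\EE_\pi|V_\infty|^\kappa<\infty$, first in terms of an excursion of $J$ \cite[Thm.~4.6]{BDS} and then in terms of the characteristics \cite[Cor.~4.7]{BDS}. The second result has four hypotheses. Two of them are
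\begin{equation}\label{crit}
\lambda(\kappa)<0\qquad\text{and}\qquad\EE_\pi|L_1|^\kappa<\infty,
\end{equation}
where $\lambda(\kappa)$ is the leading eigenvalue of the matrix exponent of $\xi$ at $-\kappa$. The other two limit the expansion in the individual regimes. More recently, Alsmeyer and Behme \cite[Thm.~2.1]{AB} obtained power tail asymptotics for $d=1$ under a Cram\'er condition at $\kappa$, a non-lattice condition, and integrability assumptions some of which are of order larger than $\kappa\vee1$. Where their theorem applies, it identifies the finite moments.

More is known in special cases. For scalar perpetuities with i.i.d.\ coefficients, the exact criterion for power moments is due to Alsmeyer, Iksanov and R\"osler \cite[Thm.~1.4]{AIR}, who extended a result of Kellerer. Logarithmic moments are treated in \cite{AI} and two-sided moment bounds in \cite{DLNT}. For $d=|S|=1$ see also \cite{Be,LM}. For Ornstein-Uhlenbeck diffusions with Markov switching, the range of finite moments was determined in \cite{BGM,GIY,SY}. Tail asymptotics go back to Kesten \cite{Ke} and Goldie \cite{Go}, see \cite{BDM}. For matrix coefficients they rest on structural assumptions such as positivity \cite{Ke} or strong irreducibility and proximality \cite{GLP}.

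In this paper we solve the moment problem for \eqref{sde}. Suppose first that $d=1$, that $\Delta U\ne-1$, and that no process of the form $c_{J_t}$ solves \eqref{sde}. We show in Corollary~\ref{cor:scalar} that, for every $\kappa>0$, condition \eqref{crit} is \emph{necessary and sufficient} for the existence of a stationary distribution with finite $\kappa$'th moment. When it holds,
\begin{equation}\label{size}
\EE_\pi|V_\infty|^\kappa\asymp\frac{1+m(\kappa)}{|\lambda(\kappa)|},\qquad
m(\kappa):=\EE_\pi\sum_{t\le1}|\Delta L_t|^\kappa\one_{\{|\Delta L_t|>1\}},
\end{equation}
with constants that are uniform for $\kappa$ in compact subsets of $(0,\infty)$. Our main result, Theorem~\ref{thm:main}, removes all three assumptions: in general, \eqref{crit} has to be checked on a minimal invariant family of affine subspaces. Theorem~\ref{thm:size} goes beyond power moments. It estimates $\EE_\pi f(|V_\infty|)$ from both sides for every $f$ of moderate growth and, when the flow can expand, does the same for the tail. No integrability, Cram\'er or non-lattice condition is needed. To our knowledge, the necessity of the moment condition for general matrices and the tail estimate are new even for $|S|=1$. These are estimates up to constant factors, and unlike \cite{AB} they do not yield limiting constants.

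Three ingredients are borrowed. We use Burkholder's good-$\lambda$ method \cite{Bu}. We use Furstenberg's measure-valued martingale together with affine irreducibility, as Bougerol and Picard \cite{BP} did for i.i.d.\ recursions. Finally, our maximal inequality plays the role of the L\'evy-type inequalities for perpetuities in \cite{AIR,Go,GM}.

Section~\ref{S2} contains the preliminaries on MAPs. In Section~\ref{S3} we first sharpen the moment theorem for stopped integrals of \cite[Thm.~3.5]{BDS} and then estimate exponential integrals. Section~\ref{S4} applies these estimates to the MMGOU process, and shows that the moment formulas of \cite{BDS} hold under the exact conditions. Some auxiliary proofs are deferred to Section~\ref{S5}.

\section{Markov additive processes}\label{S2}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. The letter $K$ denotes a positive finite constant that may change from line to line. It depends only on the law of the MAP, on the invariant family under consideration, and on the parameters indicated. The relation $a\asymp b$ means $b/K\le a\le Kb$, where both sides may be infinite.

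\subsection{The characteristics}

Let $(X,J)$ be a MAP with $X_0=0$, relative to a filtration $(\cF_t)$ that satisfies the usual conditions; see \cite[Ch.~XI]{As} or \cite[Sec.~2]{BDS}. The chain $J$ has intensities $q_{ij}$, and $|S|=1$ is allowed. We put $\PP_j=\PP(\cdot\mid J_0=j)$ and $\PP_\pi=\sum_j\pi_j\PP_j$. While $J=j$, the process $X$ evolves as a L\'evy process $X^{(j)}$. A transition from $i$ to $j$ adds an independent jump distributed as $Z^{ij}$.

Let $\nu^{jj}$ be the L\'evy measure of $X^{(j)}$, and let $\nu^{ij}=q_{ij}\PP(Z^{ij}\in\cdot)$ for $i\ne j$. The jumps of $(X,J)$ that move $X$ by $x$ and end in state $k$ have compensator $\nu^{J_{t-}k}(\rmd x)\,\rmd t$, cf.\ \cite[Lem.~3.7]{BDS}. For every $\kappa>0$,
\begin{equation}\label{mapmom}
\EE_\pi|X_1|^\kappa<\infty\quad\Longleftrightarrow\quad\int_{|x|>1}|x|^\kappa\,\nu^{ij}(\rmd x)<\infty\ \text{ for all }i,j\in S.
\end{equation}
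For $\kappa\ge1$ this is \cite[Lem.~3.1]{BDS}. Its proof also covers $\kappa<1$ if the subadditivity of $x\mapsto x^\kappa$ replaces Minkowski's inequality.

If $\tau$ is a finite stopping time and $Y$ is a functional of the MAP, then $Y^{[\tau]}$ denotes the same functional of $(X_{\tau+s}-X_\tau,J_{\tau+s})_{s\ge0}$. Given $\cF_\tau$, this shifted process has law $\PP_{J_\tau}$.

\subsection{The flow and its time reversal}

From now on $X=(U,L)$, except in Section~\ref{S31}. The solution of \eqref{sde} is $V_t=\Phi_t(V_0)$ for random affine maps $\Phi_t(x)=A_tx+B_t$, and $\Phi_{\tau+s}=\Phi^{[\tau]}_s\circ\Phi_\tau$.

Let $((\wt U,\wt L),\wt J)$ be the reversed MAP. Under $\PP_\pi$ its restriction to $[0,t]$ has the law of $(X_t-X_{(t-s)-},J_{(t-s)-})_{s\le t}$, see \cite[App.~A.2]{DDK}. Its additive component is the negative of the dual used in \cite{BDS}, and its jump kernels are $\wt\nu^{ji}=(\pi_i/\pi_j)\nu^{ij}$. When dealing with this process we let $\PP_j$, $\cF_t$ and the shifts refer to it. Define
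\[
\wt A_t=I+\int_{(0,t]}\wt A_{s-}\,\rmd\wt U_s,\qquad\wt B_t=\int_{(0,t]}\wt A_{s-}\,\rmd\wt L_s,\qquad\wt\Phi_t(x)=\wt A_tx+\wt B_t,
\]
so that $\wt\Phi_{\tau+s}=\wt\Phi_\tau\circ\wt\Phi_s^{[\tau]}$. Along refining partitions of $[0,t]$, both $\Phi_t$ and $\wt\Phi_t$ are limits in probability of compositions of the maps $x\mapsto x+ux+l$, where $(u,l)$ runs through the increments of the respective MAP \cite{Em}. The order of composition is opposite in the two cases. Hence
\begin{equation}\label{dual}
(J_0,\Phi_t,J_t)\overset{d}{=}(\wt J_t,\wt\Phi_t,\wt J_0)\quad\text{under }\PP_\pi.
\end{equation}

A \emph{stationary distribution} is a family $\mu=(\mu_j)_{j\in S}$ of laws on $\RR^d$ such that $(V,J)$ is stationary when $J_0\sim\pi$ and $V_0$ has conditional law $\mu_{J_0}$. Its moments are those of $\sum_j\pi_j\mu_j$. By \eqref{dual}, stationarity is equivalent to
\begin{equation}\label{stat}
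\mu_j=\EE_j[\mu^t]\quad\text{for all }j\in S,\ t\ge0,\qquad\text{where }\mu^t:=\mu_{\wt J_t}\circ\wt\Phi_t^{-1}.
\end{equation}

\subsection{Invariant families}

A family $H=(H_j)_{j\in S}$ of non-empty affine subspaces of $\RR^d$ is \emph{invariant} if $\Phi_t(H_{J_0})\subset H_{J_t}$ a.s.\ for every $t$. By \eqref{dual} and right-continuity, this means that a.s.\ $\wt\Phi_t(H_{\wt J_t})\subset H_{\wt J_0}$ for all $t$. The \emph{full family} $H_j\equiv\RR^d$ is always invariant. An invariant family is \emph{minimal} if it contains no other one. By counting dimensions, every invariant family contains a minimal one.

We say that $H$ \emph{carries} $\mu$ if $\mu_j(H_j)=1$ for all $j$. For a stationary $\mu$, let $H_j^\mu$ be the affine hull of the support of $\mu_j$. By \eqref{stat}, $\mu^t(H_j^\mu)=1$ $\PP_j$-a.s., so $H^\mu$ is invariant.

Let $c_j$ be the point of $H_j$ closest to $0$, let $H_j^0=H_j-c_j$, and let $\Pi_j$ be the orthogonal projection onto $H_j^0$. Invariance can be read off from the characteristics, as the next lemma shows. Its proof is in Section~\ref{S5}.

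\begin{lem}\label{lem:inv}
$H$ is invariant if and only if, for all $j\in S$ and $x\in H_j$, the L\'evy process $U^{(j)}x+L^{(j)}$ stays in $H^0_j$, and $x+ux+l\in H_i$ for $\nu^{ji}$-almost all $(u,l)$ and all $i\ne j$.
\end{lem}

For an invariant family $H$ put
\[
R_t=\wt A_t\Pi_{\wt J_t},\qquad C_t=\wt\Phi_t(c_{\wt J_t})-c_{\wt J_0}.
\]
Then $C_t$ and the range of $R_t$ lie in $H^0_{\wt J_0}$, and $\wt\Phi_t(c_{\wt J_t}+v)=c_{\wt J_0}+C_t+R_tv$ for $v\in H^0_{\wt J_t}$. Consequently
\begin{equation}\label{cocycle}
R_{\tau+s}=R_\tau R_s^{[\tau]},\qquad C_{\tau+s}=C_\tau+R_\tau C_s^{[\tau]}.
\end{equation}
The vector $y_t=(I+\Delta\wt U_t)c_{\wt J_t}+\Delta\wt L_t-c_{\wt J_{t-}}$ lies in $H^0_{\wt J_{t-}}$ by Lemma~\ref{lem:inv}, so that
\begin{equation}\label{jump}
\Delta C_t=\wt A_{t-}y_t=R_{t-}y_t.
\end{equation}
The non-zero $y_t$ have compensator $\rho_{\wt J_{t-}}(\rmd y)\,\rmd t$, where $\rho_j$ is the measure on $H_j^0\setminus\{0\}$ given by
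\[
\rho_j=\sum_{i\in S}\frac{\pi_i}{\pi_j}\,\nu^{ij}\big(\{(u,l):c_i+uc_i+l-c_j\in\cdot\,\}\big).
\]
We set
\[
\beta=\max_j\rho_j(|y|>1)<\infty,\qquad m_H(\kappa)=\sum_j\pi_j\int_{|y|>1}|y|^\kappa\rho_j(\rmd y).
\]
For the full family, $R=\wt A$, $C=\wt B$, and $m_H$ is the function $m$ of \eqref{size}. By \eqref{mapmom}, $m(\kappa)<\infty$ if and only if $\EE_\pi|L_1|^\kappa<\infty$.

\subsection{The matrix exponent}

For an invariant family $H$ and $\kappa>0$ define
\[
\lambda_H(\kappa)=\inf_{t>0}\frac1t\log\max_{i\in S}\EE_i\|A_t\Pi_i\|^\kappa\in[-\infty,\infty].
\]
For the full family we write $\lambda(\kappa)$. If $d=1$, let $(\gamma_i,\sigma_i^2,\nu_i)$ be the triplet of $U^{(i)}$, and define $\bPsi(\kappa)$ by $\Psi_{ij}(\kappa)=q_{ij}\EE|1+Z_U^{ij}|^\kappa$ for $i\ne j$ and
\[
\Psi_{ii}(\kappa)=q_{ii}+\kappa\gamma_i+\frac{\kappa(\kappa-1)}2\sigma_i^2+\int\big(|1+u|^\kappa-1-\kappa u\one_{\{|u|\le1\}}\big)\nu_i(\rmd u).
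\]
All entries are finite exactly when $\EE_\pi|U_1|^\kappa<\infty$. If $\Delta U>-1$, then $\bPsi(\kappa)$ is the transpose of the matrix exponent $\bPsi_\xi(-\kappa)$ of \cite{BDS}. The following lemma is also proved in Section~\ref{S5}.

\begin{lem}\label{lem:exp}
\begin{enumerate}
\item For every $T<\infty$ there is $K$ such that, under each $\PP_j$, with probability at least $1/K$ we have $|A_tx|\ge|x|/K$ and $|B_t|\le K$ for all $t\le T$ and $x\in\RR^d$.
\item $\lambda_H(\kappa)<0$ if and only if $\int_0^\infty\EE_\pi\|R_t\|^\kappa\rmd t<\infty$. In this case $\EE_\pi\|R_t\|^\kappa$ decays exponentially.
\item Let $d=1$, and let $\bPsi_H(\kappa)$ be the restriction of $\bPsi(\kappa)$ to $S_H=\{j:H_j=\RR\}$, assumed non-empty. If an entry of $\bPsi_H(\kappa)$ is infinite, then $\lambda_H(\kappa)=\infty$. Otherwise
\[
\EE_i\big[|A_t|^\kappa\one_{\{J_t=j\}}\big]=\big(\ee^{t\bPsi_H(\kappa)}\big)_{ij},\qquad i,j\in S_H,
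\]
and $\lambda_H(\kappa)$ is the leading eigenvalue of $\bPsi_H(\kappa)$.
\end{enumerate}
\end{lem}

\section{Moments of integrals with respect to MAPs}\label{S3}

For $D\ge1$ let $\cM_D$ be the class of continuous non-decreasing $f:[0,\infty)\to[0,\infty)$ with $f(0)=0$ and $f(2x)\le Df(x)$ for all $x$. We use the following form of \cite[Lem.~7.1]{Bu}.

\begin{lem}\label{lem:good}
Let $Y,Z$ be non-negative random variables, $\theta\ge1$ and $\varepsilon\le1/(2D^2)$. If
\[
\PP(Y>3x,\ \theta Z\le x)\le\varepsilon\,\PP(Y>x)\quad\text{for all }x>0,
\]
then $\EE f(Y)\le2D^2\,\EE f(\theta Z)$ for all $f\in\cM_D$.
\end{lem}
\begin{proof}
Iteration gives $\PP(Y>x)\le\sum_{k\ge0}\varepsilon^k\,\PP(3^{k+1}\theta Z>x)$. Integrate with respect to $\rmd f(x)$ and use $f(3x)\le D^2f(x)$.
\end{proof}

\subsection{Integrals up to a stopping time}\label{S31}

In \cite[Thm.~3.5]{BDS}, for $\kappa\ge1$, an unbounded stopping time must have moments of all orders, and the integrand must have a moment of order larger than $\kappa$. The next theorem covers all $\kappa>0$ and identifies the stopping times for which order $\kappa$ suffices. For $\kappa\ge1$, part (i) is implicit in \cite{BDS}. The proof is given in Section~\ref{S5}.

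\begin{theorem}\label{thm:int}
Let $\kappa>0$, let $(X,J)$ be a real-valued MAP with $\EE_\pi|X_1|^\kappa<\infty$, and let $\tau$ be a finite stopping time. For an adapted c\`adl\`ag process $G$ put $\ol G=\sup_{t<\tau}|G_t|$ and $\ol I=\sup_{t\le\tau}|\int_{(0,t]}G_{s-}\rmd X_s|$.
\begin{enumerate}
\item $\EE_j\ol I^\kappa\le K\,\EE_j[(1+\tau)^{\kappa\vee1}\ol G^\kappa]$, where $K=K(\kappa)$.
\item Suppose there is $r<\infty$ with
\begin{equation}\label{resid}
\PP_j(\tau>\sigma+r\mid\cF_\sigma)\le\tfrac12\quad\text{for all finite stopping times }\sigma.
\end{equation}
Then $\EE_j\ol I^\kappa\le K\,\EE_j\ol G^\kappa$ for all $G$, where $K=K(\kappa,r)$. For $X_t=t$, such a bound holds only if \eqref{resid} holds for some $r$.
\end{enumerate}
\end{theorem}

By the strong Markov property, the first return time of $J$ to a given state satisfies \eqref{resid}.

\subsection{Exponential integrals}

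Fix an invariant family $H$. For $T\in(0,\infty]$ put
\[
\ol C_T=\sup_{t<T}|C_t|,\qquad W_T=\sup_{t<T}\max\{\|R_t\|,|\Delta C_t|\},\qquad W=W_\infty.
\]
By right-continuity there is $h\in(0,1]$ such that
\begin{equation}\label{short}
\PP_j\big(\wt J_s=j\text{ and }\|R_s-\Pi_j\|<\tfrac12\text{ for all }s\le h\big)\ge\tfrac12,\qquad j\in S.
\end{equation}
Let $\tau_x=\inf\{t:\|R_t\|>2x\}$. Since $R_{\tau+s}-R_\tau=R_\tau(R_s^{[\tau]}-\Pi_{\wt J_\tau})$, it follows that
\begin{equation}\label{stay}
\PP_\pi\big(\|R_t\|>x\text{ for all }t\in[\tau_x,\tau_x+h]\ \big|\ \cF_{\tau_x}\big)\ge\tfrac12\quad\text{on }\{\tau_x<\infty\}.
\end{equation}

\begin{prop}\label{prop:upper}
Let $T\in(0,\infty]$.
\begin{enumerate}
\item Assume $\ol C_T<\infty$ a.s., which is automatic for $T<\infty$. For every $\varepsilon>0$ there is $\theta\ge1$ with
\begin{equation}\label{goodC}
\PP_\pi(\ol C_T>3x,\ \theta W_T\le x)\le\varepsilon\,\PP_\pi(\ol C_T>x),\qquad x>0.
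\end{equation}
Hence $\EE_\pi f(\ol C_T)\le K\,\EE_\pi f(W_T)$ for all $f\in\cM_D$, where $K=K(D,T)$.
\item $\EE_\pi W_T^\kappa\le K(1+m_H(\kappa))\int_0^{T+1}\EE_\pi\|R_t\|^\kappa\rmd t$, where $K=K(\kappa)$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $\tau=\inf\{t:|C_t|>x\}$, so that $\{\tau<T\}=\{\ol C_T>x\}$. On the event in \eqref{goodC} we have $\tau<T$, $|C_\tau|\le2x$ and $\|R_\tau\|\le x/\theta$. By \eqref{cocycle} this forces $\ol C_T^{[\tau]}>\theta$. So \eqref{goodC} holds once $\max_j\PP_j(\ol C_T>\theta)\le\varepsilon$. Now apply Lemma~\ref{lem:good}.

(ii) By \eqref{stay},
\[
\frac h2\,\PP_\pi\Big(\sup_{t<T}\|R_t\|>2x\Big)\le\int_0^{T+1}\PP_\pi(\|R_t\|>x)\,\rmd t.
\]
By \eqref{jump}, $W_T^\kappa\le\sup_{t<T}\|R_t\|^\kappa+\sum_{t<T}\|R_{t-}\|^\kappa|y_t|^\kappa\one_{\{|y_t|>1\}}$. Integrate the first inequality with respect to $\rmd(x^\kappa)$, and use the compensation formula for the sum.
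\end{proof}

We now determine the tail of $W$. Put $N(x)=N_1(x)+N_2(x)$, where
\begin{align*}
N_1(x)&=\int_0^\infty\PP_\pi\big(\|R_t\|>x\ge\|R_{t+1}\|\big)\,\rmd t,\\
N_2(x)&=\int_0^\infty\EE_\pi\Big[\one_{\{\|R_t\|\le x\}}\,\rho_{\wt J_t}(\{y:|R_ty|>x\})\Big]\rmd t,
\end{align*}
and put
\[
I(\kappa)=\int_0^\infty\EE_\pi\Big[\|R_t\|^\kappa+\int_{|y|>1}|R_ty|^\kappa\rho_{\wt J_t}(\rmd y)\Big]\rmd t.
\]
Note that for $f\in\cM_D$, by Fubini's theorem,
\begin{equation}\label{Nf}
\int_0^\infty\! N\,\rmd f=\int_0^\infty\!\EE_\pi\Big[\big(f(\|R_t\|)-f(\|R_{t+1}\|)\big)^+
+\int\big(f(|R_ty|)-f(\|R_t\|)\big)^+\rho_{\wt J_t}(\rmd y)\Big]\rmd t.
\end{equation}

\begin{theorem}\label{thm:W}
Assume that a.s.\ $R_t\to0$ and $C_t$ converges as $t\to\infty$. Then
\begin{equation}\label{tailW}
K^{-1}\,\PP_\pi(W>2x)\le N(x)\le K\,\PP_\pi(W>x),\qquad x>0.
\end{equation}
Moreover, $\EE_\pi W^\kappa\asymp I(\kappa)$, uniformly for $\kappa$ in compact subsets of $(0,\infty)$.
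\end{theorem}
\begin{proof}
By assumption there is an integer $r\ge1$ with
\begin{equation}\label{late}
\PP_j\Big(\sup_{t\ge r}\max\{\|R_t\|,|\Delta C_t|\}\le\tfrac12\Big)\ge\tfrac12,\qquad j\in S.
\end{equation}
Fix $x>0$ and let $\Gamma=\{t:\|R_t\|>x\ge\|R_{t+1}\|\}$. Then $N_1(x)$ is the expected Lebesgue measure of $\Gamma$. Call $t$ \emph{marked} if $\|R_{t-}\|\le x<|\Delta C_t|$. At a marked time $|y_t|>1$, so marked times do not accumulate. Their intensity is at most $\beta$, it vanishes while $\|R_t\|>x$, and their expected number is $N_2(x)$.

\emph{Step 1: an occupation bound.} Let $N_0(x)=\int_0^\infty\PP_\pi(x<\|R_t\|\le2x)\,\rmd t$. On $\{x<\|R_t\|\le2x\}$, \eqref{cocycle} and \eqref{late} give $\|R_{t+r}\|\le x$ with conditional probability at least $1/2$. In that case one of $t,t+1,\dots,t+r-1$ belongs to $\Gamma$. Hence
\begin{equation}\label{occ}
N_0(x)\le2rN_1(x).
\end{equation}

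\emph{Step 2: the first inequality in \eqref{tailW}.} Suppose $\|R_t\|>x$ on an interval of length $h$. Since $R_t\to0$, each $t$ in this interval has an integer translate in $\Gamma$. As $h\le1$, the set $\Gamma$ then has measure at least $h$. So \eqref{stay} gives $\PP_\pi(\sup_t\|R_t\|>2x)\le2N_1(x)/h$.

If $\sup_t\|R_t\|\le2x<W$, then $|\Delta C_t|>2x$ for some $t$. Either this $t$ is marked, or $x<\|R_{t-}\|\le2x$ and $|y_t|>1$. Therefore
\[
\PP_\pi(W>2x)\le\frac2hN_1(x)+N_2(x)+\beta N_0(x)\le KN(x).
\]

\emph{Step 3: the bound on $N_1$.} On $\{t\in\Gamma\}$, \eqref{late} shows that $\sup_{s\ge t+1+r}\|R_s\|\le x$ has probability at least $1/2$ given $\cF_{t+1}$. The set of $t\in\Gamma$ for which this happens has diameter at most $r+1$, and it is empty unless $W>x$. Thus $N_1(x)\le2(r+1)\PP_\pi(W>x)$.

\emph{Step 4: the bound on $N_2$.} Let $\zeta_1$ be the first marked time. Recursively, let $\eta_k=\inf\{t\ge\zeta_k:\|R_t\|\le x\}$, which is finite if $\zeta_k$ is, and let $\zeta_{k+1}$ be the first marked time after $\eta_k+r$. Since $\|R_{\eta_k}\|\le x$, \eqref{late} gives $\PP_\pi(\zeta_{k+1}<\infty)\le\frac12\PP_\pi(\zeta_k<\infty)$.

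Every marked time is some $\zeta_k$ or lies in some interval $(\zeta_k,\eta_k+r]$. The intensity vanishes on $[\zeta_k,\eta_k)$, so the expected number of marked times in this interval is at most $\beta r\,\PP_\pi(\zeta_k<\infty)$. Summing over $k$,
\[
N_2(x)\le2(1+\beta r)\,\PP_\pi(\zeta_1<\infty)\le2(1+\beta r)\,\PP_\pi(W>x).
\]

\emph{Step 5: power moments.} Let $f(x)=x^\kappa$. By \eqref{tailW}, $\EE_\pi W^\kappa\asymp\int N\,\rmd f$, uniformly for bounded $\kappa$. The inner integrand in \eqref{Nf} vanishes for $|y|\le1$, so
\[
\int N\,\rmd f\le I(\kappa)\le\int N\,\rmd f+(1+\beta)\int_0^\infty\EE_\pi\|R_t\|^\kappa\rmd t.
\]
By \eqref{occ}, $(1-2^{-\kappa})\int_0^\infty\EE_\pi\|R_t\|^\kappa\rmd t=\int N_0\,\rmd f\le2r\int N\,\rmd f$. This completes the proof.
\end{proof}

\section{Application to Markov modulated GOU processes}\label{S4}

\subsection{Stationary MMGOU processes}

We begin with a maximal inequality and the structure of stationary distributions. Part (ii) is the modulated analogue of the main result of \cite{BP}. For $d=1$ and $\Delta U>-1$, compare \cite[Thm.~3.3]{BS}.

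\begin{prop}\label{prop:stat}
\begin{enumerate}
\item Let $\mu$ be a stationary distribution and $H=H^\mu$. There is $\delta>0$ such that, for all $j\in S$ and $x>0$,
\begin{equation}\label{max}
\PP_j\Big(\sup_{t\ge0}\,(\|R_t\|+|C_t|)>x\Big)\le\delta^{-1}\mu_j(\{z:|z-c_j|>\delta x\}).
\end{equation}
\item A minimal invariant family $H$ carries a stationary distribution $\mu$ if and only if $\ol C_\infty<\infty$ a.s. In this case $H^\mu=H$, a.s.\ $R_t\to0$ and $C_t$ converges to a limit $C_\infty$, and $\mu_j$ is the law of $c_j+C_\infty$ under $\PP_j$. In particular, $H$ carries no other stationary distribution.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Fix $i$ and consider the compact set of pairs $(a,b)\in\RR^{d\times d}\times\RR^d$ with $a=a\Pi_i$ and $\|a\|+|b|=1$. The map $z\mapsto a(z-c_i)+b$ does not vanish identically on $H_i$, so it does not vanish $\mu_i$-a.e. The sets of pairs with
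\[
\mu_i(\{z:|a(z-c_i)+b|>\delta\})>\delta
\]
are relatively open by Fatou's lemma, and they increase to the whole set as $\delta\downarrow0$. Hence one $\delta$ serves for all pairs and all $i$. By homogeneity, $\PP_j$-a.s.\ for all $t\ge0$ and $w\in\RR^d$,
\begin{equation}\label{ball}
\mu^t\big(\{z:|z-c_j-w|\ge\delta(\|R_t\|+|C_t-w|)\}\big)\ge\delta.
\end{equation}
Let $O=\{z:|z-c_j|>\delta x\}$. By \eqref{stat} and the Markov property, $\mu^t(O)$ is a martingale with mean $\mu_j(O)$. By \eqref{ball} with $w=0$, it is at least $\delta$ whenever $\|R_t\|+|C_t|>x$. Doob's inequality along rational times and the right-continuity of $R$ and $C$ give \eqref{max}.

(ii) If $H$ carries a stationary $\mu$, then $H^\mu=H$ by minimality, and $\ol C_\infty<\infty$ a.s.\ by (i).

Conversely, let $\ol C_\infty<\infty$ a.s., and put $M_n=n^{-1}\int_0^nC_s\,\rmd s$. The sequence $M_n/(1+\ol C_\infty)$ is bounded in $L^2(\PP_\pi)$. By weak compactness and Mazur's lemma, there are non-random convex combinations of $M_n,M_{n+1},\dots$ which converge a.s., as $n\to\infty$, to some $M\in H^0_{\wt J_0}$. By \eqref{cocycle},
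\[
\big|C_t+R_tM_n^{[t]}-M_n\big|=\frac1n\Big|\int_n^{n+t}C_s\,\rmd s-\int_0^tC_s\,\rmd s\Big|\le\frac{2t\,\ol C_\infty}n.
\]
Hence $M=C_t+R_tM^{[t]}$ a.s.\ for each $t$. Let $\mu_j$ be the law of $c_j+M$ under $\PP_j$. Then $\mu^t$ is the conditional law of $c_j+M$ given $\cF_t$. So $\mu$ satisfies \eqref{stat} and is carried by $H$, whence $H^\mu=H$.

For bounded continuous $\varphi$, the martingale $\int\varphi\,\rmd\mu^t$ is right-continuous and converges a.s.\ to $\varphi(c_j+M)$. Thus $\mu^t$ a.s.\ converges weakly to the Dirac mass at $c_j+M$. Now \eqref{ball} with $w=M$ shows that $\|R_t\|+|C_t-M|\to0$ a.s. Finally, for any stationary distribution carried by $H$, letting $t\to\infty$ in \eqref{stat} identifies its $j$'th component as the law of $c_j+M$.
\end{proof}

The next theorem is our main result. It makes no assumption on the MAP beyond the finiteness of $S$ and the irreducibility of $J$.

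\begin{theorem}\label{thm:main}
Let $d\ge1$ and $\kappa>0$. The MMGOU process has a stationary distribution with finite $\kappa$'th moment if and only if some minimal invariant family $H$ satisfies
\begin{equation}\label{critH}
\lambda_H(\kappa)<0\qquad\text{and}\qquad m_H(\kappa)<\infty.
\end{equation}
A given minimal invariant family carries such a distribution if and only if it satisfies \eqref{critH}. In particular, if the full family is the only invariant one, then there is at most one stationary distribution, and the criterion is \eqref{crit}.
\end{theorem}
\begin{proof}
Let $H$ be minimal and satisfy \eqref{critH}. By Lemma~\ref{lem:exp}(ii) and Proposition~\ref{prop:upper}(ii), $\EE_\pi W^\kappa<\infty$. Proposition~\ref{prop:upper}(i) with $T=2$ gives $\EE_\pi\ol C_2^\kappa<\infty$. By \eqref{cocycle},
\[
\ol C_\infty\le\sum_{n\ge0}\|R_n\|\,\ol C_2^{[n]}.
\]
The $\kappa$'th moments of the summands decay exponentially, so the series converges a.s.\ by the Borel--Cantelli lemma. Thus $H$ carries a stationary distribution by Proposition~\ref{prop:stat}(ii). Its $\kappa$'th moment is finite by Proposition~\ref{prop:upper}(i) with $T=\infty$.

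Conversely, let a minimal $H$ carry a stationary distribution with finite $\kappa$'th moment. Since $W\le2\sup_t(\|R_t\|+|C_t|)$, \eqref{max} gives $\EE_\pi W^\kappa<\infty$. By Proposition~\ref{prop:stat}(ii), Theorem~\ref{thm:W} applies, so $I(\kappa)<\infty$. Lemma~\ref{lem:exp}(ii) yields $\lambda_H(\kappa)<0$. On the event in \eqref{short} we have $|R_ty|\ge|y|/2$ for $t\le h$ and $y\in H_j^0$. Therefore $2^{-\kappa-1}h\,m_H(\kappa)\le I(\kappa)<\infty$.

Finally, let $\mu$ be any stationary distribution with finite $\kappa$'th moment. Choose a minimal $H$ inside $H^\mu$, and mark the quantities belonging to $H^\mu$ by a prime. Then
\[
c_{\wt J_0}+C_t=\wt\Phi_t(c_{\wt J_t})=c'_{\wt J_0}+C_t'+R_t'\big(c_{\wt J_t}-c'_{\wt J_t}\big).
\]
Applying \eqref{max} to $H^\mu$ gives $\EE_\pi\ol C_\infty^\kappa<\infty$. By Proposition~\ref{prop:stat}(ii), $H$ carries a stationary distribution with finite $\kappa$'th moment. So $H$ satisfies \eqref{critH}.
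\end{proof}

\begin{remark}
Let $|S|=1$, and let $(U,L)$ be a compound Poisson process of rate one with jumps $(M_n-I,Q_n)$. Its stationary distributions are those of the recursion $Y_n=M_nY_{n-1}+Q_n$. Suppose that no proper affine subspace is invariant. By Theorem~\ref{thm:main} and Lemma~\ref{lem:exp}(ii), there is a stationary law with finite $\kappa$'th moment if and only if
\[
\sum_{n\ge1}\EE\|M_n\cdots M_1\|^\kappa<\infty\qquad\text{and}\qquad\EE|Q_1|^\kappa<\infty.
\]
Sufficiency is classical. The equivalence extends the criterion of \cite[Thm.~1.4]{AIR} to arbitrary, possibly singular, matrices.
\end{remark}

We turn to the size of the moments and of the tail. Call $H$ \emph{expanding} if some $H_j^0$ is non-zero and if, for all $i\in S$, $v\in H_i^0\setminus\{0\}$ and $x>0$, there is $t$ with $\PP_i(|A_tv|>x)>0$.

\begin{theorem}\label{thm:size}
Let the minimal invariant family $H$ carry a stationary distribution, so that $C_\infty$ has the stationary law of $V_t-c_{J_t}$ under $\PP_\pi$.
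\begin{enumerate}
\item For every $D\ge1$, uniformly in $f\in\cM_D$,
\[
\EE_\pi f(|C_\infty|)\asymp\EE_\pi f(W)\asymp\int_0^\infty N\,\rmd f,
\]
where the last term is given by \eqref{Nf}.
\item $\EE_\pi|C_\infty|^\kappa\asymp I(\kappa)$, uniformly for $\kappa$ in compact subsets of $(0,\infty)$.
\item If $H$ is expanding, then uniformly in $x>0$,
\[
\PP_\pi(|C_\infty|>x)\asymp\PP_\pi(W>x)\asymp N(x).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Put $F(x)=\PP_\pi(|C_\infty|>x)$ and $\ol F(x)=\PP_\pi(\ol C_\infty>x)$. By \eqref{max},
\begin{equation}\label{FF}
F(x)\le\ol F(x)\le\delta^{-1}F(\delta x),\qquad\PP_\pi(W>x)\le\delta^{-1}F(\delta x/2).
\end{equation}
Together with Proposition~\ref{prop:upper}(i) and Theorem~\ref{thm:W}, this proves (i) and (ii).

For (iii) we first show that
\begin{equation}\label{dom}
F(x)\le KF(2x),\qquad x>0.
\end{equation}
For each $i$ and each unit vector $v\in H_i^0$ there are $t$ and $r$ with
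\[
\PP_i\big(|A_tv|>3,\ |\Phi_t(c_i)-c_{J_t}|\le r\big)>1/r.
\]
By Fatou's lemma this inequality persists in a neighbourhood of $v$. By compactness, a single $r$ and finitely many times $t_1,\dots,t_n$ serve for all $i$ and $v$. Take $V$ stationary, and note that
\[
V_t-c_{J_t}=A_t(V_0-c_{J_0})+\Phi_t(c_{J_0})-c_{J_t}.
\]
Let $x\ge r$. Given $(V_0,J_0)$ with $|V_0-c_{J_0}|>x$, with probability at least $1/r$ we have $|V_{t_k}-c_{J_{t_k}}|>2x$ for some $k\le n$. Hence $F(x)\le nrF(2x)$. Moreover, $W$ is unbounded by \eqref{dual}, so $F(2r)>0$ by \eqref{FF}. This gives \eqref{dom} for $x<r$ as well.

By \eqref{FF} and \eqref{dom}, there is $K_0$ with $\ol F(x)\le K_0\ol F(3x)$ for all $x$. Choosing $\varepsilon=1/(2K_0)$ in \eqref{goodC} yields $\ol F(3x)\le2\PP_\pi(\theta W>x)$. Using \eqref{dom}, \eqref{tailW} and \eqref{FF}, with changing constants,
\[
F(x)\le K\ol F(6\theta x)\le K\,\PP_\pi(W>2x)\le KN(x)\le K\,\PP_\pi(W>x)\le KF(x).\qedhere
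\]
\end{proof}

Some condition is needed in (iii). For the classical Ornstein-Uhlenbeck process, $W=1$ while $C_\infty$ is Gaussian.

\subsection{The real-valued case}

For $d=1$, Lemmas~\ref{lem:inv} and~\ref{lem:exp}(iii) express \eqref{critH} through the characteristics, whatever the jumps of $U$. In the setting of \cite{AB,BDS} the result takes the following form. Here $\lambda(\kappa)$ is the leading eigenvalue of $\bPsi(\kappa)$, or $\infty$ if an entry of this matrix is infinite.

\begin{cor}\label{cor:scalar}
Let $d=1$ and $\Delta U\ne-1$. Assume that there are no constants $c_j$ such that $c_{J_t}$ solves \eqref{sde}.
\begin{enumerate}
\item For every $\kappa>0$, there is a stationary distribution with finite $\kappa$'th moment if and only if $\lambda(\kappa)<0$ and $\EE_\pi|L_1|^\kappa<\infty$.
\end{enumerate}
If a stationary distribution exists, it is unique and is the law of $V_\infty=\int_{(0,\infty)}\wt A_{s-}\rmd\wt L_s$. In that case:
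\begin{enumerate}\setcounter{enumi}{1}
\item For $0<a<b<\infty$, \eqref{size} holds uniformly over all $\kappa\in[a,b]$ with $\lambda(\kappa)<0$.
\item If $\lambda(\kappa)\ge0$ for some $\kappa>0$, then $\PP_\pi(|V_\infty|>x)\asymp N(x)$, uniformly in $x>0$.
\end{enumerate}
\end{cor}
\begin{proof}
Since $\Delta U\neq-1$, we have $A_t\ne0$. Also $\PP_i(J_1=j)>0$ for all $i,j$. So if one member of an invariant family is a point, then all are, which we have excluded. Thus only the full family is invariant. Theorem~\ref{thm:main} and Proposition~\ref{prop:stat} give (i) and the representation.

(ii) By \eqref{dual} and Lemma~\ref{lem:exp}(iii),
\[
I(\kappa)=\sum_j\pi_j\Big(1+\int_{|y|>1}|y|^\kappa\rho_j(\rmd y)\Big)\int_0^\infty\big(\ee^{t\bPsi(\kappa)}\one\big)_j\,\rmd t,
\]
where $\one$ is the vector of ones. Let $v$ be the positive right eigenvector of $\bPsi(\kappa)$ for $\lambda(\kappa)$, normalized by $\max_jv_j=1$. As $\lambda(\kappa)<0$, we have $\Psi_{ij}v_j\le-\Psi_{ii}v_i$ for $i\ne j$. Uniformly in $\kappa\in[a,b]$ we also have $\Psi_{ii}\ge-K$ and, since $1+Z_U^{ij}\ne0$, $\Psi_{ij}\ge q_{ij}/K$. Irreducibility now gives $\min_jv_j\ge1/K$. Hence $(\ee^{t\bPsi(\kappa)}\one)_j\asymp\ee^{t\lambda(\kappa)}$, and (ii) follows from Theorem~\ref{thm:size}(ii).

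(iii) Suppose the full family is not expanding. Then for some $i$ we have $|A_t|\le K$ $\PP_i$-a.s.\ for all $t$. By the Markov property at time $1$ and $A_1\ne0$, the same holds for every $i$, with a larger $K$. By \eqref{dual}, $R$ is bounded. Since $R_t\to0$, we get $\EE_\pi|R_t|^\kappa\to0$, and thus $\lambda(\kappa)<0$ for every $\kappa$. So under the hypothesis of (iii), Theorem~\ref{thm:size}(iii) applies.
\end{proof}

\begin{remark}
(a) The additional hypotheses of \cite[Cor.~4.7]{BDS} are restrictive. Let $J$ move through $1\to2\to3\to1$ at rate one, let $L$ be a Brownian motion, and let $\rmd U_t=a_{J_t}\rmd t$ with $a=(\frac14,-1,-1)$. Then $\lambda(\kappa)<0$ means $(1-\kappa/4)(1+\kappa)^2>1$. So exactly the moments of order $\kappa<1+2\sqrt2$ are finite, whereas the first two hypotheses of that corollary hold together for no $\kappa$.

(b) Invariant families are needed already for $d=1$ if jumps of size $-1$ occur. Take two states. Let $V$ be an Ornstein-Uhlenbeck process in state $1$, let it be reset to $0$ on entering state $2$, and let $\rmd V_t=\alpha V_t\,\rmd t$ in state $2$. The family $(\RR,\{0\})$ satisfies \eqref{critH} for all $\kappa$, although $\lambda(\kappa)\ge q_{22}+\alpha\kappa$ can be positive.

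(c) Estimate \eqref{size} also settles logarithmically corrected moments at the critical order. Suppose \eqref{crit} holds for all orders below $\kappa$, and let $p>0$. For $x\ge\ee$ we have $x^\kappa(\log x)^{-p}\asymp\int_0^{\kappa/2}x^{\kappa-s}s^{p-1}\rmd s$. Hence
\[
\EE_\pi\frac{|V_\infty|^\kappa}{\log^p(\ee+|V_\infty|)}<\infty\quad\Longleftrightarrow\quad\int_0^{\kappa/2}\frac{1+m(\kappa-s)}{|\lambda(\kappa-s)|}\,s^{p-1}\rmd s<\infty.
\]
\end{remark}

\subsection{Explicit expressions for the moments}

Let $d=1$. The formulas for the running mean and the autocovariance in \cite[Thms.~4.4 and 4.5]{BDS} assume two-sided exponential moments of $\xi$. The exact condition for finite moments at a fixed time is the following. It is proved in Section~\ref{S5}.

\begin{prop}\label{prop:run}
Let $\kappa,t>0$. Then $\EE_\pi|V_t|^\kappa<\infty$ for all deterministic $V_0$ if and only if $\EE_\pi|U_1|^\kappa+\EE_\pi|L_1|^\kappa<\infty$. In this case $\EE\sup_{s\le t}|V_s|^\kappa<\infty$ whenever $\EE|V_0|^\kappa<\infty$.
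\end{prop}

Let $k\ge1$ be an integer with $\EE_\pi|U_1|^k+\EE_\pi|L_1|^k<\infty$, and let $\Sigma_i$ be the Gaussian covariance matrix of $(U^{(i)},L^{(i)})$. Define matrices $\bG_{k,n}$, $0\le n\le k$, by the polynomial identities
\begin{align*}
\sum_n\bG_{k,n}(i,j)\,x^n&=\int(x+ux+l)^k\,\nu^{ij}(\rmd u,\rmd l),\qquad i\ne j,\\
\sum_n\bG_{k,n}(i,i)\,x^n&=q_{ii}x^k+kx^{k-1}\EE\big[U_1^{(i)}x+L_1^{(i)}\big]+\binom k2x^{k-2}(x,1)\Sigma_i(x,1)^\top\\
&\quad+\int\big((x+ux+l)^k-x^k-kx^{k-1}(ux+l)\big)\nu^{ii}(\rmd u,\rmd l).
\end{align*}
Consider the row vectors $\bv_n(t)=(\EE[V_t^n\one_{\{J_t=j\}}])_{j\in S}$. The recursion below is, in different notation, that of \cite[Thm.~4.8 and Rem.~4.9]{BDS}. What is new is its range of validity.

\begin{theorem}
\begin{enumerate}
\item If $\EE_\pi|U_1|^k+\EE_\pi|L_1|^k+\EE|V_0|^k<\infty$, then $\bv_k'(t)=\sum_{n=0}^k\bv_n(t)\bG_{k,n}$.
\item In the setting of Corollary~\ref{cor:scalar}, suppose that the stationary distribution has a finite $k$'th moment. Then $\bG_{k,k}$ is well defined and invertible, and $\EE_\pi V_\infty^k=\bv_k\one$, where
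\[
\bv_0=\pi,\qquad\bv_k=-\Big(\sum_{n<k}\bv_n\bG_{k,n}\Big)\bG_{k,k}^{-1}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
By It\^o's formula and compensation, $V_t^k\one_{\{J_t=j\}}-\int_0^t\sum_nV_s^n\bG_{k,n}(J_s,j)\,\rmd s$ is a local martingale. By Proposition~\ref{prop:run} it is a martingale, which gives (i).

In (ii), Corollary~\ref{cor:scalar} gives $\lambda(k)<0$ and $\EE_\pi|L_1|^k<\infty$, so the assumptions of (i) hold. Applying (i) with $L=0$ and $V_0=1$ shows that $\ee^{t\bG_{k,k}}$ has entries $\EE_i[A_t^k\one_{\{J_t=j\}}]$. These tend to $0$ because $\lambda(k)<0$, so $\bG_{k,k}$ is invertible. For the stationary process $\bv_k'=0$, and (i) gives the recursion.
\end{proof}

\section{Additional proofs}\label{S5}

\subsection{Proofs for the results in Section \ref{S2}}

\begin{proof}[Proof of Lemma \ref{lem:inv}]
If the conditions hold, then in regime $j$ equation \eqref{sde} can be solved within $H_j$, and transitions map $H_j$ into $H_i$. By uniqueness of solutions, $H$ is invariant.

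Conversely, let $H$ be invariant and work under $\PP_j$. Let $\Phi^{(j)}_t(x)=A_t^{(j)}x+B_t^{(j)}$ be the flow of $X^{(j)}$. It agrees with $\Phi$ before the first jump time $T_1$ of $J$. As $T_1$ is unbounded and independent of $X^{(j)}$, this flow preserves $H_j$. Let $\sigma=\inf\{t:\|A_t^{(j)}-I\|>1/2\}$, which is positive. For $t\le\sigma$ the map $\Phi_{t-}^{(j)}$ is invertible, so it maps $H_j$ onto itself. For $x\in H_j$ put $z_t=(\Phi_{t-}^{(j)})^{-1}(x)\in H_j$. On $(0,\sigma]$,
\[
\rmd U_t^{(j)}x+\rmd L_t^{(j)}=\rmd A_t^{(j)}z_t+\rmd B_t^{(j)}=\rmd\Phi_t^{(j)}(c_j)+\rmd\big(A_t^{(j)}\Pi_j\big)(z_t-c_j).
\]
The integral of the right-hand side lies in $H_j^0$. So the L\'evy process $U^{(j)}x+L^{(j)}$ stays in $H_j^0$ up to $\sigma$, and by restarting at $\sigma$ it stays there forever.

If $|S|\ge2$, the event $\{T_1\le\sigma\}$ has positive probability and is independent of $(J_{T_1},\Delta X_{T_1})$. On it $\Phi_{T_1-}(H_j)=H_j$, while $\Phi_{T_1}(H_j)\subset H_{J_{T_1}}$. This gives the second condition.
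\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exp}]
(i) Choose $s>0$ such that $\sup_{t\le s}(\|A_t-I\|+|B_t|)\le1/2$ has probability at least $1/2$ under every $\PP_j$. Let $n=\lceil T/s\rceil$. With probability at least $2^{-n}$, this bound holds for the shifted flows on $n$ consecutive intervals of length $s$. On that event $|A_tx|\ge2^{-n}|x|$ and $|B_t|\le2^n$ for $t\le T$.

(ii) Put $g(t)=\max_i\EE_i\|A_t\Pi_i\|^\kappa$. By \eqref{dual}, $g(t)\asymp\EE_\pi\|R_t\|^\kappa$. If $g$ is integrable, then $g(t)<1$ for some $t>0$, that is, $\lambda_H(\kappa)<0$. Conversely, let $g(t_0)<1$. Applying (i) to the flow shifted by $t\le t_0$ gives $g(t)\le Kg(t_0)$. Since $A_{t+s}\Pi_{J_0}=A_s^{[t]}\Pi_{J_t}A_t\Pi_{J_0}$, the function $g$ is submultiplicative. Hence it is bounded and decays exponentially.

(iii) The process $\log|A^{(i)}|$ is a L\'evy process, killed at the first jump of $U^{(i)}$ of size $-1$. The Dol\'eans-Dade formula and \cite[Thm.~25.17]{Sa} give $\EE|A_s^{(i)}|^\kappa=\ee^{s(\Psi_{ii}(\kappa)-q_{ii})}$. Given $J$, the variable $A_t$ is a product of independent factors of this type and of factors $1+Z_U^{ij}$. By Lemma~\ref{lem:inv}, $Z_U^{ij}=-1$ for transitions that leave $S_H$. Summing over the paths of $J$ within $S_H$ yields the stated formula. It also shows that $g\equiv\infty$ on $(0,\infty)$ if an entry of $\bPsi_H(\kappa)$ is infinite. The last claim follows from the spectral radius formula.
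\end{proof}

\subsection{Proofs for the results in Sections \ref{S3} and \ref{S4}}

\begin{proof}[Proof of Theorem \ref{thm:int}]
For $p>0$ put $Y_p=(\int_0^\tau|G_s|^p\rmd s)^{1/p}$. We claim that
\begin{equation}\label{base}
\EE_j\ol I^\kappa\le K\big(\EE_jY_1^\kappa+\EE_jY_2^\kappa+\EE_jY_\kappa^\kappa\big).
\end{equation}
Split $X$ into a drift with bounded density, a Gaussian part, the compensated jumps of size at most $1$, and the larger jumps, which we compensate if $\kappa>1$. The drift is controlled by $Y_1$, and the Gaussian part by $Y_2$ via the Burkholder--Davis--Gundy inequality. For $\kappa\le1$, the large jumps are controlled by $Y_\kappa$, using subadditivity, compensation and \eqref{mapmom}.

For the remaining parts we use \cite[Thm.~1]{MR}. If $M$ is the integral of a predictable $g$ with respect to a compensated jump measure with compensator $\nu$, then $\EE\sup_t|M_t|^\kappa$ is at most a constant times
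\begin{itemize}
\item $\EE(\int g^2\rmd\nu)^{\kappa/2}$, if $0<\kappa\le2$;
\item $\EE\int|g|^\kappa\rmd\nu$, if $1\le\kappa\le2$;
\item the sum of these two terms, if $\kappa\ge2$.
\end{itemize}
For $\kappa\le2$ apply the first bound to the small jumps and, if $\kappa>1$, the second to the large ones. For $\kappa>2$ apply the third to both. This proves \eqref{base}. Part (i) follows from $Y_p\le\tau^{1/p}\ol G$.

Assume \eqref{resid}. By iteration, $\PP_j(\tau>\sigma+nr\mid\cF_\sigma)\le2^{-n}$. Let $\sigma=\tau\wedge\inf\{t:\int_0^t|G_s|^p\rmd s>x^p\}$, so that $\{\sigma<\tau\}=\{Y_p>x\}$. On $\{Y_p>3x,\ \theta\ol G\le x\}$ we have $\tau-\sigma>(3^p-1)\theta^p$. So for large $\theta$, Lemma~\ref{lem:good} gives $\EE_jY_p^\kappa\le K\,\EE_j\ol G^\kappa$, and \eqref{base} yields the bound in (ii).

For the converse let $X_t=t$ and $G=\one_\Lambda\one_{[\sigma,\infty)}$ with $\Lambda\in\cF_\sigma$. The bound then gives $\EE_j[((\tau-\sigma)^+)^\kappa\mid\cF_\sigma]\le K$, and Markov's inequality gives \eqref{resid}.
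\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:run}]
Apply Lemma~\ref{lem:exp}(i) at the first time at which $|V|$ exceeds $K(x+K)$. This gives
\begin{equation}\label{supV}
\PP\Big(\sup_{s\le t}|V_s|>K(x+K)\Big)\le K\,\PP(|V_t|\ge x),\qquad x>0.
\end{equation}
Assume that $U_1$ and $L_1$ have finite $\kappa$'th moments, and take the full family. By Lemma~\ref{lem:exp}(iii), $\EE_\pi|A_s|^\kappa$ is locally bounded in $s$. Proposition~\ref{prop:upper} with $T=t+1$ and \eqref{dual} give $\EE_\pi|B_t|^\kappa<\infty$. Hence $\EE|V_t|^\kappa<\infty$ whenever $\EE|V_0|^\kappa<\infty$, and \eqref{supV} gives the claim on the supremum.

Conversely, the starting values $0$ and $1$ show that $A_t$ and $B_t$ have finite $\kappa$'th moments. So $\bPsi(\kappa)$ is finite, that is, $\EE_\pi|U_1|^\kappa<\infty$. By \eqref{supV}, $\sup_{s\le t}|B_s|$ has a finite $\kappa$'th moment. Under $\PP_j$, let $\sigma>0$ be the minimum of $t$ and the first time at which $J$ jumps, $|B|>1$ or $|\Delta L|>1$. Then $|\Delta L_\sigma|\le2\sup_{s\le t}|B_s|+|\Delta U_\sigma|$. By compensation,
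\[
\EE_j[\sigma]\sum_i\int_{|l|>1}|l|^\kappa\,\nu^{ji}(\rmd u,\rmd l)=\EE_j\big[|\Delta L_\sigma|^\kappa\one_{\{|\Delta L_\sigma|>1\}}\big]<\infty,
\]
and \eqref{mapmom} gives $\EE_\pi|L_1|^\kappa<\infty$.
\end{proof}

\end{document}
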